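\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, url}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\Wt}{\mathcal{W}_2}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Milstein-type scheme without measure derivatives]{A Milstein-type Scheme for McKean--Vlasov Stochastic Differential Equations without Differentiability in the Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyse an explicit Milstein-type particle scheme for McKean--Vlasov stochastic differential equations in which both coefficients may grow super-linearly in space. The coefficients are only Lipschitz continuous in the measure, the drift need not be differentiable in either variable, and the noise may be degenerate. The scheme uses neither Lions derivatives nor randomised time points. We prove that a discretisation with $n$ steps contributes at most $Kn^{-2}\ln n$ to the pathwise mean-square error, and that the logarithm cannot be removed. If the coefficients have Lipschitz first derivatives, the total mean-square error with $N$ particles is at most $K(N^{-1}+n^{-2})$ in every dimension, which is again optimal. The proof replaces Taylor expansions of the drift and of the measure argument by time reversal and an entropy estimate.
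\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$, and let $W$ be an $m$-dimensional Brownian motion on a stochastic basis $(\Omega,\mathcal{F},\{\mathcal{F}_t\}_{t\ge0},P)$ with the usual properties. This article concerns the strong approximation of the $\R^d$-valued McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{align}\label{eq:MVSDE}
X_t=X_0+\int_0^t b(X_s,\mu_s)\,ds+\int_0^t\sigma(X_s,\mu_s)\,dW_s,\qquad t\in[0,T],
\end{align}
in which $\mu_s$ is the law of $X_s$. One replaces $\mu_s$ by the empirical measure of $N$ particles and takes $n$ time steps. For super-linear coefficients the explicit Euler scheme can diverge \cite{HJK}, and stable schemes of order $1/2$ were given in \cite{RES}. Kumar and Neelima \cite[Theorem 1]{KN} constructed a tamed Milstein-type scheme whose mean-square error at each time is at most
\begin{align}\label{eq:known}
K\big(\phi_d(N)+n^{-2}\big),\qquad
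\phi_d(N):=\begin{cases}N^{-1/2}&\text{if } d<4,\\ N^{-1/2}\ln(1+N)&\text{if } d=4,\\ N^{-2/d}&\text{if } d>4.\end{cases}
\end{align}
They assume that $\sigma$ is globally Lipschitz, and that $b$ and $\sigma$ have derivatives in space and in the measure which satisfy Lipschitz-type conditions. Their scheme contains the Lions derivative of $\sigma$ and iterated integrals for every pair of particles.

Bao, Reisinger, Ren and Stockinger \cite{BRRS} independently obtained a pathwise version of \eqref{eq:known} for twice differentiable coefficients. They also observed that the Lions derivative term is negligible for large $N$, and justified this in the globally Lipschitz case. Later work covers super-linear diffusion coefficients \cite{KNRS, ZZG}, common noise \cite{KNRS} and jumps \cite{BKRS}. In \cite{BKNRR}, differentiability of the drift is removed by evaluating it at random times, as Kruse and Wu \cite{KW} had done for ordinary SDEs. See \cite{Biswas, Wang} for this technique for ordinary SDEs with super-linear drift. All these first-order results for MV-SDEs require $\sigma$ to be differentiable in the measure. The reason is that in general $\Wt(\mu_s,\mu_t)$ is only of order $|t-s|^{1/2}$, so that a Lipschitz condition alone appears to give order $1/2$.

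We show that differentiability in the measure, differentiability of the drift and randomisation can all be dispensed with. For a projected Milstein-type scheme without any measure derivative, and with both coefficients allowed to grow super-linearly, Theorem~\ref{thm:main} bounds the pathwise mean-square error by
\[
K\big(\phi_d(N)+n^{-2}\ln n\big).
\]
The only derivative assumed to exist is $\partial_x\sigma$, which appears in the scheme, and no ellipticity is required. Under the smoothness conditions of \cite{KN}, the same theorem improves \eqref{eq:known} to $K(N^{-1}+n^{-2})$ in every dimension. Theorem~\ref{thm:lower} shows that these two bounds are optimal for the scheme, apart possibly from the logarithm in $\phi_4$. An equation covered by the first bound, but by none of the first-order results above, is
\[
dX_t=\big(|X_t|-X_t^3+cE[X_t]\big)\,dt+\big(\alpha X_t^2+\Wt(\mu_t,\nu)\big)\,dW_t,
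\]
where $c\in\R$, $|\alpha|\le1/5$, $\nu\in\mathcal{P}_2(\R)$ and $E|X_0|^{25}<\infty$.

The main new step is Proposition~\ref{prop:regularity}. It says that, on average in time and up to a factor $\sqrt{\ln n}$, the law $\mu_t$ moves by only $1/n$ during one step, and that Riemann sums of the drift along $X$ are equally accurate. To prove it, we add Gaussian noise of size $\varepsilon$ to $X_0$. The entropy of the solution can then change only by $O(\ln(1/\varepsilon))$, and this controls the velocity field which transports its law, however degenerate $\sigma$ is. Since the cost is logarithmic, $\varepsilon$ can be a high power of $1/n$.

The tools behind this argument are classical. They are the time reversal of diffusions \cite{HP}, its relation to entropy \cite{Follmer}, the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, and the description of curves of measures by continuity equations \cite{AGS}. Dissipation in the directions of a degenerate diffusion coefficient is exploited in \cite{LBL}. The reduction of a strong error to a quadrature error is familiar from SDEs with irregular drift \cite{NS}. For non-degenerate noise, orders arbitrarily close to one are known for bounded Lipschitz drifts \cite{DGL, GLL}. The projection used in our scheme, and the idea of proving convergence through a stability estimate for it, come from Beyn, Isaak and Kruse \cite{BIK}. Finally, the dimension-free rate $N^{-1}$ is known under related smoothness conditions in the measure \cite{DLR, ST} and for super-linear kernel interactions \cite{SNKR}. Lemma~\ref{lem:sampling} is a version of such estimates adapted to the hypotheses of \cite{KN}.

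\subsection{Notations}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product, $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. A matrix $\sigma$ has transpose $\sigma^*$ and columns $\sigma^{(l)}$. The space derivative of $f$ is $\partial_xf$, and $\partial_xf[z]$ is its derivative in the direction $z$. The divergence of a matrix is taken row by row. The set $\Pt$ of probability measures with finite second moment carries the Wasserstein distance $\Wt(\mu,\nu):=\inf\|\xi-\xi'\|_2$, where $\xi$ and $\xi'$ range over random variables with laws $\mu$ and $\nu$. The law of $\xi$ is $L_\xi$. Constants $K$ may depend on $T$, $d$, $m$, the coefficients and $E|X_0|^p$, but never on $n$ or $N$.

\subsection{Differentiability of functions of measures}
Derivatives in the measure are needed only for parts (b) and (c) of Theorem~\ref{thm:main}. We use the definition of Lions, see \cite{Card} and \cite[Chapter 5]{CD}. A function $g:\Pt\to\R$ is of class $C^1$ if $\xi\mapsto g(L_\xi)$ is continuously Fr\'echet differentiable on the $L^2$ space of an atomless probability space. Its gradient at $\xi$ then has the form $\partial_\mu g(L_\xi,\xi)$. Restricting to random variables which are constant on $N$ events of probability $1/N$ gives
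\begin{align}\label{eq:empirical}
\partial_{y_j}g_N(y_1,\ldots,y_N)=\frac1N\partial_\mu g\Big(\frac1N\sum_{k=1}^N\delta_{y_k},y_j\Big),
\end{align}
where $g_N(y_1,\ldots,y_N):=g(N^{-1}\sum_{k=1}^N\delta_{y_k})$.

\section{Assumptions and Main Results}
The coefficients $b$ and $\sigma$ are defined on $\R^d\times\Pt$ and take values in $\R^d$ and $\R^{d\times m}$, and $X_0$ is $\mathcal{F}_0$-measurable. We fix constants
\[
L>0,\qquad \lambda>1,\qquad \rho\ge0,\qquad p>8(\rho+1).
\]
The inequalities below are required for all $x,\bar x,y,\bar y\in\R^d$ and $\mu,\bar\mu\in\Pt$. The first three assumptions are in force throughout the article.

\begin{assumption}\label{as:initial}
$E|X_0|^p<\infty$, and
\[
2\langle x,b(x,\mu)\rangle+(p-1)|\sigma(x,\mu)|^2\le L\big\{1+|x|^2+\Wt(\mu,\delta_0)^2\big\}.
\]
\end{assumption}

\begin{assumption}\label{as:lip}
The coefficients satisfy
\begin{align*}
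2\langle x-\bar x,b(x,\mu)-b(\bar x,\mu)\rangle+\lambda|\sigma(x,\mu)-\sigma(\bar x,\mu)|^2&\le L|x-\bar x|^2,\\
|b(x,\mu)-b(\bar x,\mu)|&\le L(1+|x|+|\bar x|)^\rho|x-\bar x|,\\
|b(x,\mu)-b(x,\bar\mu)|+|\sigma(x,\mu)-\sigma(x,\bar\mu)|&\le L\Wt(\mu,\bar\mu).
\end{align*}
\end{assumption}

\begin{assumption}\label{as:sig:der}
The function $\sigma$ is differentiable in $x$, and
\[
|\partial_x\sigma(x,\mu)-\partial_x\sigma(\bar x,\mu)|\le L(1+|x|+|\bar x|)^{\rho/2}|x-\bar x|.
\]
\end{assumption}

The next two assumptions are used only where they are mentioned.

\begin{assumption}\label{as:mu:der}
For each entry $f$ of $b$ or $\sigma$, the function $f(x,\cdot)$ is of class $C^1$, and its derivative has a version with
\[
|\partial_\mu f(x,\mu,y)-\partial_\mu f(x,\bar\mu,\bar y)|\le L\big\{\Wt(\mu,\bar\mu)+|y-\bar y|\big\}.
\]
\end{assumption}

\begin{assumption}\label{as:b:der}
The function $b$ is differentiable in $x$, and
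\[
|\partial_xb(x,\mu)-\partial_xb(\bar x,\mu)|\le L(1+|x|+|\bar x|)^{\rho}|x-\bar x|.
\]
\end{assumption}

\subsection{Particles and Sampling Error}
Let $(X_0^i,W^i)$, $i=1,\ldots,N$, be independent copies of $(X_0,W)$ on the same stochastic basis. Let $X^i$ be the solution of \eqref{eq:MVSDE} driven by $(X_0^i,W^i)$, and put $\mu_t^N:=N^{-1}\sum_{j=1}^N\delta_{X_t^j}$. The first assertion below follows from \cite[Theorem 2.1]{KNRS}, whose joint monotonicity condition in $(x,\mu)$ is implied by Assumption~\ref{as:lip} because $\lambda>1$. The second follows from \cite[Theorem 1]{FG}.

\begin{prop}\label{prop:known}
Equation \eqref{eq:MVSDE} has a unique strong solution, and this solution satisfies $E\sup_{t\le T}|X_t|^q<\infty$ for every $q\in(0,p)$. Moreover, $\sup_{t\le T}E\Wt(\mu_t,\mu_t^N)^2\le K\phi_d(N)$.
\end{prop}

The number of particles enters our estimates only through the sampling error
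\begin{align}\label{eq:SN}
\mathcal{S}_N:=\sup_{t\le T}\sup_\zeta E\big\{|b(\zeta,\mu_t)-b(\zeta,\mu_t^N)|^2+|\sigma(\zeta,\mu_t)-\sigma(\zeta,\mu_t^N)|^2\big\},
\end{align}
where $\zeta$ runs over the $\R^d$-valued measurable functions of $(X_0^1,W^1)$. Assumption~\ref{as:lip} and Proposition~\ref{prop:known} give $\mathcal{S}_N\le K\phi_d(N)$.

\subsection{Projected Milstein-type Scheme}
For $n\ge2$, let $h:=T/n$, $t_k:=kh$ and $\ut:=h\lfloor t/h\rfloor$. Let $\pi_n$ be the Euclidean projection onto the closed ball with centre $0$ and radius
\[
R:=n^{1/(2\rho+2)}.
\]
Define $\Lambda_l(x,\mu):=\partial_x\sigma(x,\mu)[\sigma^{(l)}(x,\mu)]\in\R^{d\times m}$ and
\[
\tilde\sigma^i(t,x,\mu):=\sigma(x,\mu)+\sum_{l=1}^m\Lambda_l(x,\mu)\big(W_t^{(l),i}-W_{\ut}^{(l),i}\big).
\]
The scheme starts from $X_0^{i,N,n}:=\pi_n(X_0^i)$. For $t\in[t_k,t_{k+1})$ it is given by
\begin{equation}\label{eq:scheme}
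\begin{aligned}
X_t^{i,N,n}&:=X_{t_k}^{i,N,n}+(t-t_k)\,b\big(X_{t_k}^{i,N,n},\nu_{t_k}\big)+\int_{t_k}^t\tilde\sigma^i\big(s,X_{t_k}^{i,N,n},\nu_{t_k}\big)\,dW_s^i,\\
X_{t_{k+1}}^{i,N,n}&:=\pi_n\big(X_{t_{k+1}-}^{i,N,n}\big),\qquad\text{where }\ \nu_{t_k}:=\frac1N\sum_{j=1}^N\delta_{X_{t_k}^{j,N,n}}.
\end{aligned}
\end{equation}
Each particle uses only the increments and iterated integrals of its own Brownian motion. For $m=1$ the increments suffice.

The time discretisation error will be expressed through two quantities which involve only the exact solution:
\begin{align*}
\omega_n(t)&:=\sup_{x\in\R^d}\big\{|b(x,\mu_t)-b(x,\mu_{\ut})|+|\sigma(x,\mu_t)-\sigma(x,\mu_{\ut})|\big\},\\
Q_t&:=\int_0^t\big\{b(X_s,\mu_{\us})-b(X_{\us},\mu_{\us})\big\}\,ds,\qquad Q^*:=\sup_{t\le T}|Q_t|.
\end{align*}
We set
\[
\mathcal{E}_n:=n^{-2}+\int_0^T\omega_n(t)^2\,dt+\|Q^*\|_4^2.
\]
The following three propositions are proved in Section~\ref{sec:rate}.

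\begin{prop}\label{prop:regularity}
Under Assumptions \ref{as:initial} to \ref{as:sig:der},
\[
\int_0^T\Wt(\mu_t,\mu_{\ut})^2\,dt+\|Q^*\|_4^2\le Kn^{-2}\ln n.
\]
In particular, $\mathcal{E}_n\le Kn^{-2}\ln n$.
\end{prop}

\begin{prop}\label{prop:smooth}
Under Assumptions \ref{as:initial} to \ref{as:mu:der}, $\mathcal{S}_N\le KN^{-1}$. Under Assumptions \ref{as:initial} to \ref{as:b:der}, also $\mathcal{E}_n\le Kn^{-2}$.
\end{prop}

\begin{prop}\label{prop:milstein}
Under Assumptions \ref{as:initial} to \ref{as:sig:der}, for every $i\in\{1,\ldots,N\}$,
\[
E\sup_{t\le T}\big|X_t^i-X_t^{i,N,n}\big|^2\le K(\mathcal{S}_N+\mathcal{E}_n).
\]
\end{prop}

Together with $\mathcal{S}_N\le K\phi_d(N)$, they give our main theorem.

\begin{thm}\label{thm:main}
For all $N\ge1$ and $n\ge2$, the error
\[
\mathrm{err}(N,n):=\sup_{i\in\{1,\ldots,N\}}E\sup_{t\in[0,T]}\big|X_t^i-X_t^{i,N,n}\big|^2
\]
of the scheme \eqref{eq:scheme} satisfies the following bounds, with $K$ independent of $N$ and $n$.
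\begin{enumerate}[label=\textup{(\alph*)}]
\item Under Assumptions \ref{as:initial} to \ref{as:sig:der}, $\mathrm{err}(N,n)\le K(\phi_d(N)+n^{-2}\ln n)$.
\item Under Assumptions \ref{as:initial} to \ref{as:mu:der}, $\mathrm{err}(N,n)\le K(N^{-1}+n^{-2}\ln n)$.
\item Under Assumptions \ref{as:initial} to \ref{as:b:der}, $\mathrm{err}(N,n)\le K(N^{-1}+n^{-2})$.
\end{enumerate}
\end{thm}

The matching lower bounds are proved in Section~\ref{sec:lower}.

\begin{thm}\label{thm:lower}
In each of the following statements, the bound holds for all $N\ge1$ and $n\ge n_0$, with constants $c>0$ and $n_0$ depending only on the equation and on $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an equation satisfying Assumptions \ref{as:initial} to \ref{as:sig:der} for which $\mathrm{err}(N,n)\ge cn^{-2}\ln n$. In fact, $E|X_T^1-\hat X|^2\ge cn^{-2}\ln n$ for every function $\hat X$ of $W^1_{t_1},\ldots,W^1_{t_n}$ and of a random element independent of $W^1$.
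\item For each $d\ne4$, there is an equation satisfying Assumptions \ref{as:initial} to \ref{as:sig:der} for which $\mathrm{err}(N,n)\ge c\,\phi_d(N)$.
\item There is an equation satisfying Assumptions \ref{as:initial} to \ref{as:b:der} for which $\mathrm{err}(N,n)\ge c(N^{-1}+n^{-2})$.
\end{enumerate}
\end{thm}

We close the section with remarks on the scope of these results and on the assumptions.

\begin{rem}
Coefficients which satisfy Assumptions 2 to 5 of \cite{KN} with exponent $\rho'$ satisfy all our conditions on $b$ and $\sigma$, with $\rho=\rho'/2+1$ and any $p$ and $\lambda$. The initial value needs more than $8\rho+8$ moments here. The result of \cite{KN} is stated for $p\ge2$, but its proof uses moments of order at least $4\rho'+8=8\rho$.
\end{rem}

\begin{rem}
For an ordinary SDE one has $\mathcal{S}_N=0$. Propositions \ref{prop:regularity} and \ref{prop:milstein} then show that the projected Milstein scheme has strong error $O(n^{-1}\sqrt{\ln n})$ for a non-differentiable drift, without randomisation and without ellipticity. We do not know whether the logarithm is needed in this case, or in Theorem~\ref{thm:main}(b). Note also that Theorem~\ref{thm:main} compares the scheme with the MV-SDE. It does not assert order one with respect to the interacting system for fixed $N$, where the Lions derivative term does matter \cite{BRRS}.
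\end{rem}

\begin{rem}\label{rem:growth}
Assumption \ref{as:lip} implies that, uniformly in $\mu$,
\[
|\sigma(x,\mu)-\sigma(\bar x,\mu)|\le K(1+|x|+|\bar x|)^{\rho/2}|x-\bar x|,\qquad|\partial_x\sigma(x,\mu)|\le K(1+|x|)^{\rho/2}.
\]
Since $\Wt(\mu_t,\delta_0)$ is bounded, Assumptions \ref{as:lip} and \ref{as:sig:der} also give, uniformly in $t$,
\begin{gather*}
|b(x,\mu_t)|+|\Lambda_l(x,\mu_t)|\le K(1+|x|)^{\rho+1},\qquad|\sigma(x,\mu_t)|\le K(1+|x|)^{\rho/2+1},\\
|\Lambda_l(x,\mu_t)-\Lambda_l(\bar x,\mu_t)|\le K(1+|x|+|\bar x|)^{\rho+1}|x-\bar x|.
\end{gather*}
\end{rem}

\section{Moment Bounds}\label{sec:moments}
No moment bounds for the scheme are needed. This section provides bounds for the increments of $X$, and then for the velocity field of a regularised equation. Put
\[
\Xi:=1+\sup_{t\le T}|X_t|,\qquad\Theta:=\Xi^{\rho+1}.
\]
By Proposition~\ref{prop:known}, $\|\Theta\|_8\le K$.

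\begin{lem}\label{lem:one:step}
For $0\le s\le t\le T$,
\begin{gather*}
\Wt(\mu_t,\mu_s)\le\|X_t-X_s\|_8\le K(t-s)^{1/2},\\
\|X_t-X_s-\sigma(X_s,\mu_s)(W_t-W_s)\|_4\le K(t-s).
\end{gather*}
\end{lem}
\begin{proof}
Along the solution, both coefficients are bounded by $K\Theta$. The Burkholder--Davis--Gundy (BDG) inequality therefore gives the first line. For $r\in[s,t]$ it follows that
\[
\|\sigma(X_r,\mu_r)-\sigma(X_s,\mu_s)\|_4\le K\|\Theta\|_8\|X_r-X_s\|_8+L\Wt(\mu_r,\mu_s)\le K(t-s)^{1/2},
\]
and another application of the BDG inequality gives the second line.
\end{proof}

Enlarge the probability space so that it carries a standard Gaussian vector $G$ which is $\mathcal{F}_0$-measurable and independent of $X_0$. For $\varepsilon\in(0,1/2]$, consider the SDE
\begin{align}\label{eq:U}
U_t=X_0+\varepsilon G+\int_0^t\beta(s,U_s)\,ds+\int_0^t\gamma(s,U_s)\,dW_s.
\end{align}
We call $(\beta,\gamma)$ \emph{regular with constant} $L_0$ if the following conditions hold. Both functions vanish for $x$ outside some closed ball $\mathbb{B}$. They are smooth in $x$, and their $x$-derivatives of all orders, including order zero, are continuous in $(t,x)$. Finally,
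\begin{equation}\label{eq:regular}
\begin{gathered}
2\langle x,\beta\rangle+(p-1)|\gamma|^2\le L_0(1+|x|^2),\\
|\beta|\le L_0(1+|x|)^{\rho+1},\qquad|\partial_x\beta|\le L_0(1+|x|)^{\rho},\\
|\gamma|\le L_0(1+|x|)^{\rho/2+1},\qquad|\partial_x\gamma|+|\partial_x^2\gamma|\le L_0(1+|x|)^{\rho/2}.
\end{gathered}
\end{equation}
For the rest of this section $(\beta,\gamma)$ is regular. The constants $K$ may depend on $L_0$, but not on $\varepsilon$, on $\mathbb{B}$, or on any other property of $(\beta,\gamma)$.

A path of $U$ which starts in $\mathbb{B}$ stays there, and every other path is constant. By It\^o's formula and \eqref{eq:regular}, $e^{-Kt}(1+|U_t|^2)^{p/2}$ is a supermartingale for a suitable $K$. Hence $P(\sup_t|U_t|>r)\le Kr^{-p}$, and so
\begin{align}\label{eq:ThetaU}
\|\Theta_U\|_8\le K,\qquad\text{where }\ \Theta_U:=\big(1+\sup_{t\le T}|U_t|\big)^{\rho+1}.
\end{align}
Let $a:=\gamma\gamma^*$, let $\mathcal{L}f:=\frac12\tr(a\,\partial_x^2f)+\langle\beta,\partial_xf\rangle$, and let
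\[
c_0:=\frac12\sum_{j,k=1}^d\partial_{x_j}\partial_{x_k}a_{jk}-\dv\beta.
\]

\begin{lem}\label{lem:density}
The random variable $U_t$ has a strictly positive density $u(t,\cdot)$. The function $u$ belongs to $C^{1,2}([0,T]\times\R^d)$ and satisfies $u(0,\cdot)\le\varepsilon^{-d}$ and
\begin{align}\label{eq:FP}
\partial_tu=\tfrac12\tr(a\,\partial_x^2u)+\langle\dv a-\beta,\partial_xu\rangle+c_0u.
\end{align}
\end{lem}
\begin{proof}
The density of $X_0+\varepsilon G$ is positive, is bounded by $\varepsilon^{-d}$, and has bounded derivatives of all orders. The coefficients of \eqref{eq:FP}, as well as the square root $\gamma$ of $a$, are continuous and have bounded continuous $x$-derivatives. The Feynman--Kac formula therefore defines a $C^{1,2}$ solution $u$ with this initial value. This classical fact needs no ellipticity, see \cite[Sections 2.8 and 2.9]{Krylov}. The formula also shows that $u>0$.

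Fix $t$ and $g\in C_c^\infty(\R^d)$. For $r\le t$, let $\psi(r,x)$ be the expectation of $g(U_t)$ when the SDE is started from $x$ at time $r$. By the same results, $\psi\in C^{1,2}$ and
\begin{align}\label{eq:psi}
(\partial_r+\mathcal{L})\psi=0,\qquad\psi(t,\cdot)=g.
\end{align}
Outside $\mathbb{B}$ we have $\psi=g$, so $\psi$ has compact support. The right-hand side of \eqref{eq:FP} is the formal adjoint of $\mathcal{L}$ applied to $u$. Hence $\int\psi(r,x)u(r,x)\,dx$ does not depend on $r$. Comparing $r=0$ with $r=t$ gives $Eg(U_t)=\int g(x)u(t,x)\,dx$.
\end{proof}

Define
\[
\ell:=\ln u,\qquad v:=\beta-\tfrac12\dv a-\tfrac12a\,\partial_x\ell,\qquad\bar{\mathcal{L}}f:=\mathcal{L}f-2\langle v,\partial_xf\rangle.
\]
Thus $\bar{\mathcal{L}}f=\frac12\tr(a\,\partial_x^2f)+\langle\dv a-\beta+a\,\partial_x\ell,\partial_xf\rangle$. This expression and \eqref{eq:FP} give the three identities
\begin{align}
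\partial_tu+\dv(uv)&=0,\label{eq:continuity}\\
(\mathcal{L}+\bar{\mathcal{L}})f&=u^{-1}\dv(u\,a\,\partial_xf),\label{eq:symmetric}\\
(\bar{\mathcal{L}}-\partial_t)\ell&=\tfrac12|\gamma^*\partial_x\ell|^2-c_0.\label{eq:ell}
\end{align}
The next lemma is the time reversal theorem \cite{HP} in martingale form. Its proof is short in the present setting. Let $\mathcal{G}_t$ be the $\sigma$-field generated by $U_r$, $r\in[t,T]$.

\begin{lem}\label{lem:reversal}
For $f\in C^{1,2}([0,T]\times\R^d)$, the process
\[
\bar M_t^f:=f(t,U_t)-f(T,U_T)-\int_t^T(\bar{\mathcal{L}}-\partial_r)f(r,U_r)\,dr
\]
is bounded and continuous, and $E[\bar M_s^f\mid\mathcal{G}_t]=\bar M_t^f$ for $s\le t$. Its quadratic variation over $[s,t]$ is $\int_s^t|\gamma^*\partial_xf|^2(r,U_r)\,dr$.
\end{lem}
\begin{proof}
The process vanishes if $U_0\notin\mathbb{B}$, and otherwise $U$ stays in $\mathbb{B}$. So it is bounded. Let $g$ and $\psi$ be as in \eqref{eq:psi}. It\^o's formula, an integration by parts and \eqref{eq:symmetric} yield
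\begin{align*}
\frac{d}{dr}E\big[(\psi f)(r,U_r)\big]&=\int_{\R^d}\big\{\psi\,(\partial_r+\mathcal{L})f+\langle\partial_x\psi,a\,\partial_xf\rangle\big\}u\,dx\\
&=\int_{\R^d}\psi\,\big\{(\partial_r-\bar{\mathcal{L}})f\big\}\,u\,dx.
\end{align*}
Integrate over $[s,t]$ and use $\psi(r,U_r)=E[g(U_t)\mid\mathcal{F}_r]$. The result is
\[
E\big[g(U_t)(\bar M_s^f-\bar M_t^f)\big]=0.
\]
Hence $E[\bar M_s^f-\bar M_t^f\mid U_t]=0$. This increment depends only on the path up to time $t$. By the Markov property, conditioning it on $\mathcal{G}_t$ gives the same result. Finally, $\bar M^f$ differs from $f(\cdot,U)$ by a continuous process of finite variation. The quadratic variation is a limit of sums of squared increments, so it is the same for both processes and in both directions of time.
\end{proof}

We apply this to $f=\ell$. The result is a pathwise form of the entropy dissipation identity, which controls higher moments as well as the mean.

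\begin{lem}\label{lem:fisher}
The random variable $A:=\int_0^T|\gamma^*\partial_x\ell|^2(t,U_t)\,dt$ satisfies
\[
\|A\|_8\le K\ln(1/\varepsilon).
\]
\end{lem}
\begin{proof}
By \eqref{eq:ell} and the definition of $\bar M^\ell$,
\[
\tfrac12A=\ell(0,U_0)-\ell(T,U_T)+\int_0^Tc_0(t,U_t)\,dt-\bar M_0^\ell.
\]
We have $\ell(0,U_0)\le d\ln(1/\varepsilon)$ by Lemma~\ref{lem:density}, and $|c_0(t,U_t)|\le K\Theta_U$ by \eqref{eq:regular}. The random variable $H:=e^{-|U_T|}/u(T,U_T)$ has mean $\int e^{-|x|}\,dx$, and
\[
-\ell(T,U_T)=|U_T|+\ln H\le\Theta_U+8H^{1/8}.
\]
By Lemma~\ref{lem:reversal} and the BDG inequality in reversed time, $\|\bar M_0^\ell\|_8\le K\|A\|_4^{1/2}\le K\|A\|_8^{1/2}$. Since $A\ge0$, these upper bounds and \eqref{eq:ThetaU} give
\[
\|A\|_8\le2d\ln(1/\varepsilon)+K+K\|A\|_8^{1/2}.
\]
The left-hand side is finite, because $\gamma^*\partial_x\ell$ is continuous with compact support. Young's inequality and $\varepsilon\le1/2$ now give the claim.
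\end{proof}

\begin{cor}\label{cor:velocity}
The random variable
\[
V:=\big(1+\sup_{t\le T}|U_t|\big)^\rho\Big(\int_0^T|v(t,U_t)|^2\,dt\Big)^{1/2}
\]
satisfies $\|V\|_4^2\le K\ln(1/\varepsilon)$.
\end{cor}
\begin{proof}
By \eqref{eq:regular}, $|v|\le K(1+|x|)^{\rho+1}+K(1+|x|)^{\rho/2+1}|\gamma^*\partial_x\ell|$. Therefore $V\le K(\Theta_U^2+\Theta_U^{3/2}A^{1/2})$. H\"older's inequality gives $E[\Theta_U^6A^2]\le\|\Theta_U\|_8^6\|A\|_8^2$, and we conclude by \eqref{eq:ThetaU} and Lemma~\ref{lem:fisher}.
\end{proof}

\section{Rate of Convergence}\label{sec:rate}
We now prove Propositions \ref{prop:regularity}, \ref{prop:smooth} and \ref{prop:milstein}, after a series of lemmas. We shall use the following consequence of the inequalities of Burkholder and Doob. If $\xi_0,\ldots,\xi_{n-1}$ are martingale differences with $\|\xi_k\|_4\le Kh^{3/2}$, then
\begin{align}\label{eq:burkholder}
\Big\|\max_{k\le n}\Big|\sum_{j<k}\xi_j\Big|\,\Big\|_4\le K\Big(\sum_{j<n}\|\xi_j\|_4^2\Big)^{1/2}\le Kh.
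\end{align}
The same holds if the $\xi_k$ are martingale differences in reversed order, since every partial sum is a difference of two tail sums.

\begin{lem}\label{lem:regular:rate}
Let $(\beta,\gamma)$ be regular with constant $L_0$, let $U$ solve \eqref{eq:U}, and put $Q_t^U:=\int_0^t\{\beta(\us,U_s)-\beta(\us,U_{\us})\}\,ds$. Then
\begin{align}\label{eq:regular:rate}
\int_0^T\Wt\big(L_{U_t},L_{U_{\ut}}\big)^2\,dt+\Big\|\sup_{t\le T}|Q_t^U|\Big\|_4^2\le Kh^2\ln(1/\varepsilon),
\end{align}
where $K$ does not depend on $\varepsilon$, and depends on $(\beta,\gamma)$ only through $L_0$.
\end{lem}
\begin{proof}
The vector field $v$ has compact support, and $v$ and $\partial_xv$ are continuous. By \eqref{eq:continuity} and the method of characteristics, the solution of the ordinary differential equation $\dot z_t=v(t,z_t)$, $z_0=U_0$, has the same law as $U_t$ at each time. Consequently,
\[
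\Wt\big(L_{U_t},L_{U_{\ut}}\big)^2\le E|z_t-z_{\ut}|^2\le h\int_{\ut}^tE|v(r,U_r)|^2\,dr.
\]
The integral of the right-hand side over $[0,T]$ is at most $h^2EV^2$. Corollary~\ref{cor:velocity} thus bounds the first term in \eqref{eq:regular:rate}.

For the second term we work with one coordinate of $Q^U$. Let $f_k$ be the corresponding coordinate of $\beta(t_k,\cdot)$. Put $M_t^k:=\int_0^t\langle\partial_xf_k(U_r),\gamma(r,U_r)\,dW_r\rangle$ and $\bar M^k:=\bar M^{f_k}$. For $s\in[t_k,t_{k+1}]$, It\^o's formula and the definition of $\bar M^k$ give
\begin{align*}
f_k(U_s)-f_k(U_{t_k})&=M_s^k-M_{t_k}^k+\int_{t_k}^s\mathcal{L}f_k(r,U_r)\,dr\\
&=\bar M_s^k-\bar M_{t_k}^k-\int_{t_k}^s\bar{\mathcal{L}}f_k(r,U_r)\,dr.
\end{align*}
In the average of these two expressions, the second derivatives of $f_k$ cancel. Integrating the average in $s$, we obtain
\begin{equation}\label{eq:LZ}
\begin{aligned}
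\int_{t_k}^{t_{k+1}}\{f_k(U_s)-f_k(U_{t_k})\}\,ds&=\frac{\xi_k+\bar\xi_k}{2}\\
&\quad+\int_{t_k}^{t_{k+1}}(t_{k+1}-r)\langle v(r,U_r),\partial_xf_k(U_r)\rangle\,dr,
\end{aligned}
\end{equation}
where
\[
\xi_k:=\int_{t_k}^{t_{k+1}}(M_s^k-M_{t_k}^k)\,ds,\qquad\bar\xi_k:=\int_{t_k}^{t_{k+1}}(\bar M_s^k-\bar M_{t_k}^k)\,ds.
\]
The variable $\xi_k$ is $\mathcal{F}_{t_{k+1}}$-measurable, and $E[\xi_k\mid\mathcal{F}_{t_k}]=0$. By Lemma~\ref{lem:reversal}, $\bar\xi_k$ is $\mathcal{G}_{t_k}$-measurable, and $E[\bar\xi_k\mid\mathcal{G}_{t_{k+1}}]=0$. Since $|\gamma^*\partial_xf_k|(r,U_r)\le K\Theta_U^2$, the BDG inequality gives $\|\xi_k\|_4+\|\bar\xi_k\|_4\le Kh^{3/2}$. So \eqref{eq:burkholder} applies to both sequences.

The absolute values of the last integrals in \eqref{eq:LZ} add up to at most $KhV$. Between grid points, $|Q_t^U-Q_{\ut}^U|\le Kh\Theta_U$. Altogether, $\|\sup_t|Q_t^U|\|_4\le Kh(1+\|V\|_4)$, and Corollary~\ref{cor:velocity} finishes the proof.
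\end{proof}

The next lemma bounds the sampling error for smooth dependence on the measure.

\begin{lem}\label{lem:sampling}
Under Assumption \ref{as:mu:der}, $\mathcal{S}_N\le KN^{-1}$.
\end{lem}
\begin{proof}
Let $f$ be an entry of $b$ or $\sigma$. Fix $t$ and $x$, and put $g:=f(x,\cdot)$. No constant below depends on $t$ or $x$. Since $g$ is Lipschitz with constant $L$, we have $|\partial_\mu g(\delta_0,0)|\le L$. Hence
\begin{align}\label{eq:dmu:growth}
|\partial_\mu g(\mu,y)|\le L\{1+\Wt(\mu,\delta_0)+|y|\}.
\end{align}
Let $\xi_j,\xi_j'$, $j\ge1$, be independent with law $\mu_t$. By \eqref{eq:empirical} and \eqref{eq:dmu:growth}, replacing $\xi_j$ by $\xi_j'$ changes $g_N(\xi_1,\ldots,\xi_N)$ by at most
\begin{align}\label{eq:replace}
\frac KN\Big\{1+|\xi_j|+|\xi_j'|+\Big(\frac1N\sum_{k=1}^N|\xi_k|^2\Big)^{1/2}\Big\}|\xi_j-\xi_j'|.
\end{align}
This has $L^2$-norm at most $K/N$. By the Efron--Stein inequality, the variance of $g_N(\xi_1,\ldots,\xi_N)$ is at most $K/N$.

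To estimate the bias, put $m_N:=Eg_N(\xi_1,\ldots,\xi_N)$. Then
\[
m_N=Eg_{2N}(\xi_1,\xi_1,\ldots,\xi_N,\xi_N),\qquad m_{2N}=Eg_{2N}(\xi_1,\xi_1',\ldots,\xi_N,\xi_N').
\]
We pass from the first expression to the second one pair at a time. At step $j$, condition on all other pairs, and let $\Gamma(y,z)$ denote $g_{2N}$ as a function of the $j$-th pair. As $\xi_j$ and $\xi_j'$ are exchangeable,
\[
E\big[\Gamma(\xi_j,\xi_j)-\Gamma(\xi_j,\xi_j')\big]=\tfrac12E\big[\Gamma(\xi_j,\xi_j)-\Gamma(\xi_j,\xi_j')-\Gamma(\xi_j',\xi_j)+\Gamma(\xi_j',\xi_j')\big].
\]
Moving one of $2N$ atoms from $z$ to $z'$ moves the empirical measure by at most $(2N)^{-1/2}|z-z'|$ in $\Wt$. Thus \eqref{eq:empirical} and Assumption~\ref{as:mu:der} give
\[
|\partial_y\Gamma(y,z)-\partial_y\Gamma(y,z')|\le L(2N)^{-3/2}|z-z'|.
\]
The mixed difference above is therefore bounded by $L(2N)^{-3/2}|\xi_j-\xi_j'|^2$. Summing over $j$ yields $|m_N-m_{2N}|\le KN^{-1/2}$. By Proposition~\ref{prop:known}, $m_{2^kN}\to g(\mu_t)$ as $k\to\infty$. Summing the geometric series gives $|m_N-g(\mu_t)|\le KN^{-1/2}$. We have shown that
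\begin{align}\label{eq:fixed:x}
\sup_{t,x}E|f(x,\mu_t)-f(x,\mu_t^N)|^2\le KN^{-1}.
\end{align}
Now let $\zeta$ be a function of $(X_0^1,W^1)$. Replace $X_t^1$ in $\mu_t^N$ by an independent copy. Since \eqref{eq:replace} does not depend on $x$, this changes $f(\zeta,\mu_t^N)$ by at most $K/N$ in $L^2$. The new empirical measure is independent of $\zeta$, so \eqref{eq:fixed:x} applies conditionally on $\zeta$.
\end{proof}

The scheme will be compared with a corrected version of the exact solution. We subtract $Q$, and stop before the process leaves the ball of radius $R$. The particle index is suppressed in this construction. With $\inf\emptyset:=\infty$, define
\begin{align*}
\tau&:=\inf\{t\in[0,T]:|Q_t|\ge1\text{ or }1+|X_t|\ge R\},\\
Z_t&:=\pi_n(X_0)+X_{t\wedge\tau}-X_0-Q_{t\wedge\tau}.
\end{align*}
If $\tau=0$, then $Z$ is constant and equal to $\pi_n(X_0)$. Otherwise $Z_t=X_{t\wedge\tau}-Q_{t\wedge\tau}$. In both cases $|Z_t|\le\min\{R,\Xi\}$ for all $t$.

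\begin{lem}\label{lem:consistency}
There are progressively measurable processes $r$ and $\tilde r$ such that
\[
dZ_t=\{b(Z_{\ut},\mu_{\ut})+r_t\}\,dt+\{\tilde\sigma(t,Z_{\ut},\mu_{\ut})+\tilde r_t\}\,dW_t
\]
and
\[
E\sup_{t\le T}|X_t-Z_t|^2+E\int_0^T\big(|r_t|^2+|\tilde r_t|^2\big)\,dt\le K\mathcal{E}_n.
\]
\end{lem}
\begin{proof}
The equation holds with
\begin{align*}
r_t&:=\one_{\{t<\tau\}}\big\{b(X_t,\mu_t)-b(X_t,\mu_{\ut})+b(X_{\ut},\mu_{\ut})\big\}-b(Z_{\ut},\mu_{\ut}),\\
\tilde r_t&:=\one_{\{t<\tau\}}\sigma(X_t,\mu_t)-\tilde\sigma(t,Z_{\ut},\mu_{\ut}).
\end{align*}
Put $J:=Q^*+\one_{\{\tau\le T\}}$. If $\tau\le T$, then $Q^*\ge1$ or $\Theta^2\ge R^{2\rho+2}=n$. Hence $J\le2Q^*+n^{-1}\Theta^2$, and $\|J\|_4^2\le K\mathcal{E}_n$.

For $t<\tau$ we use $|X_{\ut}-Z_{\ut}|\le Q^*$ and the local Lipschitz bounds in Assumption~\ref{as:lip} and Remark~\ref{rem:growth}. For $t\ge\tau$ we use $J\ge1$ and the growth bounds in that remark. This gives, for every $t$,
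\begin{align*}
|X_t-Z_t|&\le2\Theta J,\qquad|r_t|\le\omega_n(t)+K\Theta J,\\
|\tilde r_t|&\le\omega_n(t)+K\Theta(1+|W_t-W_{\ut}|)J+|\sigma(X_t,\mu_{\ut})-\tilde\sigma(t,X_{\ut},\mu_{\ut})|.
\end{align*}
By H\"older's inequality, each term containing $J$ has $L^2$-norm at most $K\|J\|_4$. By Taylor's formula and Assumption~\ref{as:sig:der}, the last term is at most
\[
K\Theta\big\{|X_t-X_{\ut}|^2+|X_t-X_{\ut}-\sigma(X_{\ut},\mu_{\ut})(W_t-W_{\ut})|\big\}.
\]
Its $L^2$-norm is at most $Kh$ by Lemma~\ref{lem:one:step}.
\end{proof}

We have assumed no continuity of $\partial_x\sigma$ in the measure. The following lemma gets round this by comparing $\Lambda_l$ with a difference quotient of $\sigma$.

\begin{lem}\label{lem:Lambda}
Let $|x|,|y|\le R$, $t\in[0,T]$ and $\nu\in\Pt$. Put $D:=\sigma(\cdot,\mu_t)-\sigma(\cdot,\nu)$ and $z:=\sigma^{(l)}(x,\mu_t)$. Then
\[
\sqrt h\,|\Lambda_l(x,\mu_t)-\Lambda_l(y,\nu)|\le K\big\{|x-y|+|D(x)|+|D(x+\sqrt h\,z)|+h(1+|x|)^{2\rho+2}\big\}.
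\]
\end{lem}
\begin{proof}
We have
\begin{align*}
\Lambda_l(x,\mu_t)-\Lambda_l(y,\nu)={}&\partial_x\sigma(y,\nu)[z-\sigma^{(l)}(y,\nu)]\\
&+\{\partial_x\sigma(x,\nu)-\partial_x\sigma(y,\nu)\}[z]+\partial_xD(x)[z].
\end{align*}
By Remark~\ref{rem:growth}, $|z|\le KR^{\rho/2+1}$ and $|z-\sigma^{(l)}(y,\nu)|\le|D(x)|+KR^{\rho/2}|x-y|$. So the first two terms are bounded by $KR^{\rho+1}\{|D(x)|+|x-y|\}$. This suffices, since $\sqrt hR^{\rho+1}=\sqrt T$. For the third term, note that $\sqrt h|z|\le K$. Assumption~\ref{as:sig:der} then gives
\[
\big|D(x+\sqrt h\,z)-D(x)-\sqrt h\,\partial_xD(x)[z]\big|\le Kh(1+|x|)^{\rho/2}|z|^2\le Kh(1+|x|)^{2\rho+2}.\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition \ref{prop:regularity}}
Put $\beta(t,x):=b(x,\mu_t)$ and $\gamma(t,x):=\sigma(x,\mu_t)$. These functions are continuous by Lemma~\ref{lem:one:step}, are locally Lipschitz in $x$, and satisfy the first line of \eqref{eq:regular}. Let $X^\varepsilon$ be the solution of \eqref{eq:U} with these coefficients. The measure argument remains $\mu_t$; it is not replaced by the law of $X^\varepsilon_t$.

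We first show that \eqref{eq:regular:rate} holds for $X^\varepsilon$. Choose a smooth function $\chi:\R^d\to[0,1]$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For $j\in\mathbb{N}$ put $\chi_j(x):=\chi(x/j)$ and
\[
\beta_j:=\chi_j^2\,(\beta*\varphi_j),\qquad\gamma_j:=\chi_j\,(\gamma*\varphi_j).
\]
Here $\varphi_j$ is a mollifier in $x$. Its support has radius at most $1/j$, and is so small that mollification changes $2\langle x,\beta\rangle+(p-1)|\gamma|^2$ by at most $1$ on $[0,T]\times\{|x|\le2j\}$. We have $|\partial_x^k\chi_j|\le K(1+|x|)^{-k}$ for $k=1,2$. By Assumptions \ref{as:initial} to \ref{as:sig:der} and Remark~\ref{rem:growth}, the pairs $(\beta_j,\gamma_j)$ are therefore regular with a constant independent of $j$.

These pairs converge to $(\beta,\gamma)$ locally uniformly, and their local Lipschitz constants are bounded in $j$. Localisation and Gronwall's inequality show that the corresponding solutions $U^j$ converge to $X^\varepsilon$ uniformly on $[0,T]$ in probability. By \eqref{eq:ThetaU}, the convergence also holds in $L^2$, and \eqref{eq:ThetaU} holds for $X^\varepsilon$. Moreover, $Q^{U^j}$ converges uniformly in probability to
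\[
Q_t^\varepsilon:=\int_0^t\{b(X_s^\varepsilon,\mu_{\us})-b(X_{\us}^\varepsilon,\mu_{\us})\}\,ds.
\]
By Lemma~\ref{lem:regular:rate} and Fatou's lemma, \eqref{eq:regular:rate} holds for $X^\varepsilon$ and $Q^\varepsilon$.

It remains to remove the perturbation. It\^o's formula and the first inequality in Assumption~\ref{as:lip} give $\sup_t\|X_t-X_t^\varepsilon\|_2\le K\varepsilon$. Let $\Delta_s:=b(X_s,\mu_{\us})-b(X_s^\varepsilon,\mu_{\us})$. Then $\|\Delta_s\|_1\le K\varepsilon$ by the Cauchy--Schwarz inequality, and $\|\Delta_s\|_8\le K$. By interpolation, $\|\Delta_s\|_4\le K\varepsilon^{1/7}$. Since $Q_t-Q_t^\varepsilon=\int_0^t(\Delta_s-\Delta_{\us})\,ds$, we conclude that
\[
\int_0^T\Wt(\mu_t,\mu_{\ut})^2\,dt+\|Q^*\|_4^2\le K\big\{h^2\ln(1/\varepsilon)+\varepsilon^2+\varepsilon^{2/7}\big\}.
\]
Take $\varepsilon=n^{-7}$. The bound for $\mathcal{E}_n$ follows from $\omega_n(t)\le L\Wt(\mu_t,\mu_{\ut})$. \qed

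\subsection*{Proof of Proposition \ref{prop:smooth}}
The first assertion is Lemma~\ref{lem:sampling}. For the second, let $g=f(x,\cdot)$ be as in the proof of that lemma. Differentiate $g$ along the laws of $X_{\ut}+\theta(X_t-X_{\ut})$, $\theta\in[0,1]$. Assumption~\ref{as:mu:der} gives
\[
\big|g(\mu_t)-g(\mu_{\ut})-E\langle\partial_\mu g(\mu_{\ut},X_{\ut}),X_t-X_{\ut}\rangle\big|\le K\|X_t-X_{\ut}\|_2^2\le Kh.
\]
The stochastic integral in $X_t-X_{\ut}$ does not contribute to the expectation. By \eqref{eq:dmu:growth}, the drift contributes at most $Kh$. Hence $\omega_n(t)\le Kh$.

Next put $I_s:=\int_{\us}^s\sigma(X_r,\mu_r)\,dW_r$. We have $|X_s-X_{\us}-I_s|\le Kh\Theta$ and $|X_s-X_{\us}|\le2\Xi$. So $|X_s-X_{\us}|^2\le Kh\Xi\Theta+|X_s-X_{\us}||I_s|$, and by Young's inequality $|X_s-X_{\us}|^2\le Kh\Xi\Theta+|I_s|^2$. Assumption~\ref{as:b:der} now gives
\begin{align}\label{eq:b:taylor}
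\big|b(X_s,\mu_{\us})-b(X_{\us},\mu_{\us})-\partial_xb(X_{\us},\mu_{\us})[I_s]\big|\le K\big(h\Theta^2+\Xi^\rho|I_s|^2\big).
\end{align}
Let $q:=8(\rho+1)$. Then $\|\Xi\|_q\le K$, and $\|I_s\|_{2q/(\rho+2)}\le K\sqrt h$ by Remark~\ref{rem:growth} and the BDG inequality. As $\rho/q+(\rho+2)/q=1/4$, the right-hand side of \eqref{eq:b:taylor} has $L^4$-norm at most $Kh$. The integrals $\int_{t_k}^{t_{k+1}}\partial_xb(X_{t_k},\mu_{t_k})[I_s]\,ds$ are martingale differences with $L^4$-norm at most $Kh^{3/2}$. By \eqref{eq:burkholder} and $|Q_t-Q_{\ut}|\le Kh\Theta$, we obtain $\|Q^*\|_4\le Kh$. \qed

\subsection*{Proof of Proposition \ref{prop:milstein}}
By exchangeability we may take $i=1$. We omit this index, and write $Y:=X^{1,N,n}$ and $e:=Z-Y$. Then $e_0=0$. The process $Z$ is continuous and satisfies $\pi_n(Z)=Z$, and $\pi_n$ is $1$-Lipschitz. Hence
\begin{align}\label{eq:jumps}
|e_{t_k}|\le|e_{t_k-}|,\qquad k=1,\ldots,n.
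\end{align}
Between grid points, Lemma~\ref{lem:consistency} gives $de_t=\alpha_t\,dt+\Sigma_t\,dW_t$. Here $\alpha=B+B'$ and $\Sigma=S+S'$, with
\begin{align*}
B_t&:=b(Z_{\ut},\nu_{\ut})-b(Y_{\ut},\nu_{\ut}),\qquad S_t:=\sigma(Z_{\ut},\nu_{\ut})-\sigma(Y_{\ut},\nu_{\ut}),\\
B_t'&:=b(Z_{\ut},\mu_{\ut})-b(Z_{\ut},\nu_{\ut})+r_t,\\
S_t'&:=\sigma(Z_{\ut},\mu_{\ut})-\sigma(Z_{\ut},\nu_{\ut})+\tilde r_t+\sum_{l=1}^m\{\Lambda_l(Z_{\ut},\mu_{\ut})-\Lambda_l(Y_{\ut},\nu_{\ut})\}\big(W_t^{(l)}-W_{\ut}^{(l)}\big).
\end{align*}
For fixed $n$, the process $Z$, its drift and diffusion coefficients, and the values of the scheme on the grid are bounded. Together with Lemma~\ref{lem:consistency}, this makes all expectations below finite.

We first estimate $H_t:=|e_{\ut}|^2+|B_t'|^2+|S_t'|^2$. By exchangeability and Lemma~\ref{lem:consistency},
\[
E\Wt(\mu_{\ut}^N,\nu_{\ut})^2\le E|X_{\ut}-Y_{\ut}|^2\le K\mathcal{E}_n+2E|e_{\ut}|^2.
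\]
Thus, for $f\in\{b,\sigma\}$ and any function $\zeta$ of $(X_0^1,W^1)$, the definition \eqref{eq:SN} gives
\[
E|f(\zeta,\mu_{\ut})-f(\zeta,\nu_{\ut})|^2\le K\big(\mathcal{S}_N+\mathcal{E}_n+E|e_{\ut}|^2\big).
\]
We apply this with $\zeta=Z_{\ut}$ and with $\zeta=Z_{\ut}+\sqrt h\,\sigma^{(l)}(Z_{\ut},\mu_{\ut})$. For the sum in $S_t'$ we also use the independence of $W_t-W_{\ut}$ from $\mathcal{F}_{\ut}$, Lemma~\ref{lem:Lambda} and $|Z|\le\Xi$. With the bound for $r$ and $\tilde r$ from Lemma~\ref{lem:consistency}, we arrive at
\begin{align}\label{eq:H}
E\int_0^{t_k}H_t\,dt\le K(\mathcal{S}_N+\mathcal{E}_n)+Kh\sum_{j<k}E|e_{t_j}|^2.
\end{align}

Since $|B_t|\le KR^\rho|e_{\ut}|$ and $hR^{2\rho}\le T$, we have $h|\alpha_t|^2\le KH_t$. It\^o's isometry on each step then yields
\begin{align}\label{eq:increment}
\frac1hE\int_0^{t_k}|e_t-e_{\ut}|^2\,dt\le E\int_0^{t_k}\big(KH_t+2|\Sigma_t|^2\big)\,dt.
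\end{align}
Fix $\eta>0$ with $1+4\eta<\lambda$. By Young's inequality,
\begin{align*}
2\langle e_t,\alpha_t\rangle&\le2\langle e_{\ut},B_t\rangle+H_t+\frac\eta h|e_t-e_{\ut}|^2+\frac h\eta|\alpha_t|^2,\\
(1+4\eta)|\Sigma_t|^2&\le\lambda|S_t|^2+K|S_t'|^2.
\end{align*}
Assumption~\ref{as:lip} gives $2\langle e_{\ut},B_t\rangle+\lambda|S_t|^2\le L|e_{\ut}|^2$. By It\^o's formula and \eqref{eq:jumps}, we therefore have, for all $t\in[0,T]$,
\begin{align}\label{eq:energy}
|e_t|^2+4\eta\int_0^t|\Sigma_s|^2\,ds\le\int_0^t\Big(KH_s+\frac\eta h|e_s-e_{\us}|^2\Big)ds+2\int_0^t\langle e_s,\Sigma_s\,dW_s\rangle.
\end{align}
Take expectations at $t=t_k$, and insert \eqref{eq:increment} and \eqref{eq:H}:
\[
E|e_{t_k}|^2+2\eta E\int_0^{t_k}|\Sigma_s|^2\,ds\le K(\mathcal{S}_N+\mathcal{E}_n)+Kh\sum_{j<k}E|e_{t_j}|^2.
\]
By the discrete Gronwall inequality, the left-hand side is at most $K(\mathcal{S}_N+\mathcal{E}_n)$ for every $k\le n$. The same bound then holds for the left-hand sides of \eqref{eq:H} and \eqref{eq:increment}. Finally, the BDG inequality gives
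\[
2E\sup_{t\le T}\Big|\int_0^t\langle e_s,\Sigma_s\,dW_s\rangle\Big|\le\frac12E\sup_{t\le T}|e_t|^2+KE\int_0^T|\Sigma_s|^2\,ds.
\]
Taking the supremum in \eqref{eq:energy}, we obtain $E\sup_t|e_t|^2\le K(\mathcal{S}_N+\mathcal{E}_n)$. The bound for $X-Z$ in Lemma~\ref{lem:consistency} completes the proof. \qed

\section{Optimality of the Rates}\label{sec:lower}
The three equations below have globally Lipschitz coefficients which do not depend on $x$, and bounded initial values. So they satisfy Assumptions \ref{as:initial} to \ref{as:sig:der} and Assumption~\ref{as:b:der} with $\rho=0$.

\subsection*{Proof of Theorem \ref{thm:lower}}
(i) Let $d=m=1$, $X_0=0$, $b=0$ and $\sigma(x,\mu)=1+\Wt(\mu,\delta_0)$. With $y_t:=\|X_t\|_2$, we have
\[
X_t=\int_0^t(1+y_s)\,dW_s,\qquad y_t^2=\int_0^t(1+y_s)^2\,ds.
\]
Thus $t\le y_t^2\le Kt$. For $t\in(0,T]$ it follows that $y_t'=(1+y_t)^2/(2y_t)\ge c_1t^{-1/2}$ with some $c_1>0$. Among the approximations $\hat X$ in the statement, the best is the conditional expectation
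\[
\sum_{k<n}(1+\bar y_k)\big(W^1_{t_{k+1}}-W^1_{t_k}\big),
\]
where $\bar y_k$ is the average of $y$ over $[t_k,t_{k+1}]$. Its mean-square error is
\begin{align*}
\sum_{k<n}\int_{t_k}^{t_{k+1}}(y_t-\bar y_k)^2\,dt&=\sum_{k<n}\frac1{2h}\int_{t_k}^{t_{k+1}}\!\int_{t_k}^{t_{k+1}}(y_t-y_s)^2\,ds\,dt\\
&\ge\sum_{k<n}\frac{c_1^2h^3}{12\,t_{k+1}}\ge\frac{c_1^2}{12}\,h^2\ln n.
\end{align*}
Since $\Lambda_1=0$, the value $X_T^{1,N,n}$ is one of these approximations.

(ii) Let $\mu_0$ have compact support, and let $\mathbf{e}$ be a unit vector. Take $\sigma=0$ and $b(x,\mu)=\Wt(\mu,\mu_0)\,\mathbf{e}$. The solution with initial law $\mu_0$ is $X_t=X_0$. Put $w:=\Wt(\mu_0^N,\mu_0)$. As long as the projection has not acted, $X_{t_k}^{i,N,n}=X_0^i+a_k\mathbf{e}$, where $a_0=0$ and
\[
h\max\{w-a_k,0\}\le a_{k+1}-a_k\le h(w+a_k).
\]
The upper bound gives $a_k\le we^T$, and $w$ is at most the diameter of the support of $\mu_0$. So the projection never acts if $n\ge n_0$, with $n_0$ independent of $N$. The lower bound shows that $a_k$ is non-decreasing and that $a_n\ge T(w-a_n)$. Hence
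\[
\mathrm{err}(N,n)\ge\frac{T^2}{(1+T)^2}\,Ew^2.
\]
For $d<4$, take $\mu_0=\frac12(\delta_0+\delta_{\mathbf{e}})$. Then $w^2=|\mu_0^N(\{0\})-\frac12|$, and its mean is at least $cN^{-1/2}$. For $d>4$, take the uniform distribution on $[0,1]^d$. If $c_2>0$ is small enough, $N$ balls of radius $c_2N^{-1/d}$ cover at most half of the cube. Therefore $w^2\ge\frac12c_2^2N^{-2/d}$.

(iii) Let $d=1$, $\sigma=0$ and $b(x,\mu)=\int y\,\mu(dy)$, and let $X_0$ be uniform on $\{0,1\}$. Assumption~\ref{as:mu:der} holds, since $\partial_\mu b=1$. For $n\ge n_0$ the projection never acts. With $\theta_n:=(1+h)^n$,
\[
X_T^i=X_0^i+\frac{e^T-1}{2},\qquad X_T^{i,N,n}=X_0^i+\frac{\theta_n-1}{N}\sum_{j=1}^NX_0^j.
\]
Consequently,
\[
E\big|X_T^i-X_T^{i,N,n}\big|^2=\frac{(\theta_n-1)^2}{4N}+\frac{(e^T-\theta_n)^2}{4}.
\]
The claim follows from $\theta_n-1\ge T$ and $e^T-\theta_n\ge T^2/(2n)$. \qed

\end{document}
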